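\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
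\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\FPois}{FPois}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{Coisotropic Star Products, Reduction and Kontsevich Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dippell, Esposito and Waldmann proved that reduction commutes with the classical limit. For star products we extend this from order zero to all orders. Consider a coisotropic submanifold of an arbitrary Poisson manifold which has a smooth reduced space and is transversal to the symplectic leaves. We show that star products compatible with the reduction exist, classify them by compatible formal Poisson structures, and prove that reduction commutes with Kontsevich's quantization. We also determine which equivalence bimodules can be quantized, which gives the Morita classification of the quantized coisotropic triples. Without transversality even existence fails: there is a Poisson structure on $\R^{24}$ with a zero at which no star product has a character. This answers a question of Willwacher.
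\end{abstract}

\tableofcontents

\section{Introduction}

A closed coisotropic submanifold $C$ of a Poisson manifold $(M,\pi)$ gives rise to three algebras: the functions on $M$, the vanishing ideal of $C$, and the Poisson normalizer of this ideal. The normalizer modulo the ideal is the algebra of functions on the reduced space $M_\red$. Dippell, Esposito and Waldmann \cite{DEW19} abstracted this situation to the notion of a \emph{coisotropic triple}, and constructed a bicategory of such triples and their bimodules. Their main theorem states that reduction commutes with the classical limit $\lambda\to0$.

For star products this is a statement about order zero in $\lambda$. All star products have the same classical limit. Hence the theorem does not say whether reducible star products exist, which star product on $M_\red$ the reduction produces, or which classical equivalence bimodules can be deformed. The first problem listed in \cite[Section~1]{DEW19} asks for this information, in the form of a classification by characteristic classes.

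To obtain it we replace the classical limit by a complete invariant. Kontsevich's theorem \cite{Kon03} gives a bijection $\kappa$ from the set $\Def(M)$ of classes of star products to the set $\FPois(M)$ of classes of formal Poisson structures. Let $\Def(M,C)$ and $\FPois(M,C)$ be the analogous sets in which structures and equivalences have to respect the triple. Our main result, Theorem~\ref{thm:main}, is a canonical bijection $\kappa_C$ for which
\begin{equation}\label{eq:main}
\begin{tikzcd}
\Def(M) \arrow{d}[swap]{\kappa} & \Def(M,C) \arrow{l} \arrow{r}{\red} \arrow{d}{\kappa_C} & \Def(M_\red) \arrow{d}{\kappa}\\
\FPois(M) & \FPois(M,C) \arrow{l} \arrow{r}{\red} & \FPois(M_\red)
\end{tikzcd}
\end{equation}
commutes. Since the vertical arrows are invertible, \emph{quantization commutes with reduction}. We assume that $M_\red$ is smooth and that $C$ is transversal to the symplectic leaves. The second condition is automatic for symplectic manifolds and for Marsden--Weinstein reduction of Poisson manifolds by free actions.

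The result extends to equivalence bimodules. In Theorem~\ref{thm:morita} we show that a line bundle compatible with the reduction deforms into an equivalence bimodule between two quantized triples exactly when their classes differ by the gauge action of its Chern class. This gives the Morita classification. In the symplectic case the classes lie in the second cohomology of the complex of forms which are basic on $C$.

It is natural to ask whether transversality is needed. Willwacher \cite{Wil07} found a Poisson structure on $\R^n$ vanishing at $0$ such that no formal extension \emph{vanishing at $0$} has a Kontsevich product with a character at $0$. So \eqref{eq:main} cannot hold in general. He left open whether the obstruction persists when all formal extensions, that is all star products, are admitted. In Theorem~\ref{thm:counter} we give a Poisson structure on $\R^{24}$ for which it does. Thus $\Def(M,C)$ can be empty already when $C$ is a point.

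The closest earlier results are the following. For symplectic $M$, Bordemann \cite{Bor04} characterized the reducible star products by their Deligne classes and classified the bimodule structures on the functions on $C$. Reichert \cite{Rei17} computed the classes of Marsden--Weinstein reduced star products, again in the symplectic case. Dippell, Esposito and Schnitzer \cite{DES25} proved that quantization commutes with reduction for homogeneous star products and linear Poisson structures. For general Poisson structures, the deformation theory of triples is set up in \cite{DEW22} and solved to first order in \cite{Dip25}. The method of Cattaneo and Felder \cite{CF07}, extended in \cite{AM26}, quantizes the reduction if the first two cohomology groups of the conormal Lie algebroid vanish. We need no such assumption, which already fails for free circle actions. Compatibility with reduction in the Poisson case is named as an open question in \cite{ENST25}; see also \cite{EKS22}. Without constraints, the Morita classification is due to Bursztyn, Dolgushev and Waldmann \cite{BW02,BDW12}.

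Our proof uses the globalization of Kontsevich's formality morphism by formal geometry \cite{CFT02,Dol05}. Along $C$, a formal version of Weinstein's splitting theorem \cite{Wei83} separates the reduced Poisson structure from a constant symplectic one. The flat connection on jets does not respect this splitting. We force it to do so by a gauge transformation with a pole in $\lambda$, after which Kontsevich's graphs factorize. A weight filtration keeps the pole under control.

Two questions are not settled here.
\begin{enumerate}
\item We do not treat singular reduced spaces.
\item The obstruction in Theorem~\ref{thm:counter} is global. We do not know whether there is an example in which it depends only on the Taylor series at the point.
\end{enumerate}

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:stars} introduces the objects to be classified. The normal form along $C$ is established in Section~\ref{sec:formal}, and the main theorem in Section~\ref{sec:main}. Section~\ref{sec:morita} treats Morita equivalence and Section~\ref{sec:counter} the counterexample. An appendix proves the version of the Goldman--Millson theorem that we use.

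\section{Preliminaries}\label{sec:prelim}

Functions and forms are complex valued, while the Poisson structure $\pi$ is real. Let $\iota\colon C\to M$ be a closed embedded coisotropic submanifold with conormal bundle $N^*C$ and characteristic distribution $F=\pi^\sharp(N^*C)$. We write $\cA=C^\infty(M)$, $\cI$ for the vanishing ideal of $C$, and $\cB$ for the Poisson normalizer of $\cI$.

\begin{definition}[Reducible and transversal submanifolds]
We call $C$ \emph{reducible} if $F=\ker Tp$ for a surjective submersion $p\colon C\to M_\red$ with connected fibres. We call $C$ \emph{transversal} if $TC+\pi^\sharp(T^*M)=TM$ along $C$, or equivalently if $\pi^\sharp\colon N^*C\to F$ is bijective.
\end{definition}

Up to the end of Section~\ref{sec:morita}, $C$ is reducible and transversal. Then $\cB=\{f\mid\iota^*f\in p^*C^\infty(M_\red)\}$, and $\cB/\cI=C^\infty(M_\red)$ carries the reduced Poisson structure $\pi_\red$. The choice $C=\emptyset$ is allowed and gives the versions of our statements without constraints.

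\begin{example}
Every coisotropic submanifold of a symplectic manifold is transversal. If a connected Lie group acts on a Poisson manifold with an equivariant momentum map, and acts freely and properly on the zero level, then this level is reducible and transversal.
\end{example}

Star products are bidifferential, have unit $1$, and satisfy $f\star g-g\star f=\lambda\{f,g\}+O(\lambda^2)$. Our $\lambda$ is thus the $\mathrm{i}\lambda$ of \cite{DEW19}. Formal Poisson structures have the form $\pi_\lambda=\pi+O(\lambda)$.

We recall the definition of $\kappa$, following \cite{Dol05} and \cite[Section~2]{BDW12}. Let $J$ be the bundle of infinite jets of functions and $D$ its canonical flat connection. Let $\cT$ and $\cD$ be the bundles of fibrewise multivector fields on $J$ and of fibrewise multidifferential operators vanishing on constants. The number of arguments is called the \emph{arity}. Then
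\[
\ft=\bigl(\Omega(M,\cT),D\bigr)\quad\text{and}\quad\fd=\bigl(\Omega(M,\cD),D+\delta\bigr)
\]
are differential graded Lie algebras (DGLAs). Here $\delta=[\mu,\,\cdot\,]$ is the Hochschild differential of the commutative product $\mu$, and an $a$-form of arity $m$ has degree $a+m-1$. Taking jets is a map $\tau$ which identifies multivector fields and multidifferential operators on $M$ with the flat sections. We abbreviate $\tau(\star-\mu)$ to $\tau\star$.

An \emph{exponential map} is an isomorphism of filtered algebra bundles $J\cong\widehat{\mathrm S}(T^*M)$ which induces the identity on the associated graded bundles. In a local frame the fibres become $\CC[[u^1,\dots,u^d]]$, and $D=\mathrm d+A$ for a one-form $A$ with values in formal vector fields. The constant term of $A$ is minus the tautological form.

Kontsevich's $L_\infty$-morphism $K=(K_n)_{n\geq1}$ for $\CC[[u]]$ is a sum over graphs \cite{Kon03}. The $n$ aerial vertices carry multivector fields, and the ground vertices carry the arguments of the resulting operator. An aerial vertex emits as many edges as its arity, and each edge differentiates its target. The weight of a graph is the integral of a product of angle forms, one for each edge, over the configurations of the vertices in the upper half plane and on its boundary, modulo translation and scaling. We use the following properties, see \cite[Section~2.2]{BDW12}.
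\begin{itemize}
\item[(K1)] $K$ is $\mathrm{GL}_d$-equivariant, $K_1$ is the Hochschild--Kostant--Rosenberg map, and $K_n$ lowers the total arity by $2(n-1)$.
\item[(K2)] For $n\ge2$, $K_n$ vanishes if all its arguments are vector fields, or if one of them is a linear vector field or a constant.
\end{itemize}
Write $K(Z)=\sum_n\frac1{n!}K_n(Z,\dots,Z)$. The local formula
\begin{equation}\label{eq:twist}
A+\cK(Z)=K(A+Z)
\end{equation}
and its polarizations define a global $L_\infty$-morphism $\cK$ from $\ft$ to $\fd$. By definition, $\kappa(\star)=[\pi_\lambda]$ means that $\tau\star$ and $\cK(\lambda\tau\pi_\lambda)$ are gauge equivalent in $\lambda\fd[[\lambda]]$. This does not depend on the exponential map \cite[Appendix~C]{BDW12}.

\section{Coisotropic Star Products and Poisson Structures}\label{sec:stars}

A \emph{coisotropic triple} \cite{DEW19} consists of a unital algebra, a unital subalgebra, and a left ideal of the algebra which is a two-sided ideal of the subalgebra. Its components are indexed by $\tot$, $\N$ and $0$.

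\begin{definition}[Coisotropic star product]
A star product is \emph{coisotropic} if it makes $(\cA[[\lambda]],\cB[[\lambda]],\cI[[\lambda]])$ a coisotropic triple. The set of these products, modulo equivalences preserving $\cB[[\lambda]]$ and $\cI[[\lambda]]$, is denoted by $\Def(M,C)$.
\end{definition}

These are the adapted and projectable star products of \cite{Bor04}. They induce star products $\star_\red$ on $M_\red$. The subalgebra $\cB[[\lambda]]$ is automatically the whole normalizer of $\cI[[\lambda]]$. Indeed, if $f$ lies in the normalizer, the first order of its commutators with $\cI$ shows that $f_0\in\cB$, and then $(f-f_0)/\lambda$ lies in the normalizer too. Hence $\star_\red$ is the reduction in Dirac's sense.

The next definition combines the cochains of \cite{BGHHW03} with those of \cite{DEW22}.

\begin{definition}[Constraint cochains]
A multidifferential operator $c$ vanishing on constants is \emph{constraint} if
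\[
c(\cB,\dots,\cB)\subseteq\cB\quad\text{and}\quad c(\cA,\dots,\cA,\cI,\cB,\dots,\cB)\subseteq\cI
\]
for every position of $\cI$. A multivector field $X$ is \emph{constraint} if $X(\cB,\dots,\cB)\subseteq\cB$ and $X(\cI,\cB,\dots,\cB)\subseteq\cI$. In arity zero both conditions mean membership in $\cB$. The two spaces are denoted by $D_\N$ and $T_\N$.
\end{definition}

The conditions are stable under insertion of one cochain into another, and $\mu$ satisfies them. So $D_\N$ and $T_\N$ are DGLAs, and passing to $\cB/\cI$ gives DGLA morphisms $c\mapsto c_\red$. The gauge classes of Maurer--Cartan elements of $\lambda D_\N[[\lambda]]$ form $\Def(M,C)$. We let $\FPois(M,C)$ be the set of formal Poisson structures in $T_\N[[\lambda]]$, modulo the action of $\exp(\lambda X)$ for vector fields $X\in T_\N[[\lambda]]$. It contains the class of $\pi$.

Choose coordinates $(x,y,z)$ with $C=\{y=0\}$ and $p(x,0,z)=z$. Call a nonzero multi-index \emph{normal} if it involves $y$, \emph{reduced} if it involves only $z$, and \emph{vertical} otherwise.

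\begin{lemma}\label{lem:coeff}
An operator $c=\sum c_\alpha\,\partial^{\alpha_1}\otimes\dots\otimes\partial^{\alpha_m}$ is constraint if and only if in all such charts
\begin{enumerate}
\item[(a)] $c_\alpha|_{y=0}=0$ whenever some $\alpha_i$ is normal and no later index is vertical;
\item[(b)] $c_\alpha|_{y=0}$ is independent of $x$ whenever all $\alpha_i$ are reduced.
\end{enumerate}
For multivector fields, (a) concerns the monomials containing a $\partial_y$ but no $\partial_x$, and (b) those containing only $\partial_z$. The functions in (b) are the coefficients of $c_\red$. The same holds for formal power series in $(x,y,z)$.
\end{lemma}

\begin{proof}
Along $y=0$, vertical derivatives of elements of $\cB$ vanish, reduced derivatives of elements of $\cB$ do not depend on $x$, and only normal derivatives of elements of $\cI$ can be nonzero. This gives sufficiency. For necessity, insert the monomials with exponents $\alpha_1,\dots,\alpha_m$ and use induction on $\sum|\alpha_i|$. Only derivatives with the same $y$-exponents as the $\alpha_i$ contribute at $y=0$, so the lower terms are of the same type.
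\end{proof}

\section{Formal Geometry along the Constraint Surface}\label{sec:formal}

Let $\hat\cI\subseteq\hat\cB\subseteq J|_C$ be the bundles of jets of elements of $\cI$ and $\cB$. The quotient $\hat\cB/\hat\cI$ is the pull-back $p^*J_\red$ of the jet bundle of $M_\red$. Fix an exponential map of $M_\red$.

\begin{lemma}[Normal form]\label{lem:normal}
There are a splitting $T^*M|_C=F^*\oplus N^*C\oplus p^*T^*M_\red$ and an exponential map of $M$ with the following properties along $C$. In the corresponding fibre coordinates $u=(x,y,z)$,
\[
\hat\cI=(y),\qquad\hat\cB=\hat\cI\oplus\CC[[z]],\qquad
\tau\pi=\pi_0+p^*\tau\pi_\red,\qquad\pi_0=\sum_i\partial_{x^i}\wedge\partial_{y_i},
\]
and the resulting isomorphism $p^*J_\red\cong\CC[[z]]$ is the exponential map of $M_\red$.
\end{lemma}

\begin{proof}
By transversality, $\pi$ pairs $F^*$ and $N^*C$ perfectly. This makes $E=F^*\oplus N^*C$ a symplectic bundle, with form $\Omega$. Since $N^*C$ is isotropic, any splitting of $T^*M|_C\to F^*$ can be corrected by a map into $N^*C$ so that its image is isotropic. Let $\fm\subseteq J|_C$ be the maximal ideal. Lift the resulting embedding $E\to T^*M|_C$ to a bundle map $s\colon E\to\fm$ with $s(N^*C)\subseteq\hat\cI$. Then
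\[
\varepsilon(e,e')=\{se,se'\}-\Omega(e,e')
\]
takes values in $\fm$.

Suppose that it takes values in $\fm^n$, with leading part $\varepsilon_n$. Use linear coordinates $x,y$ from $E$ and $z$ from its $\pi$-orthogonal complement. To leading order, the operators $\{se,\cdot\}$ are the constant vector fields in the $(x,y)$-directions, and $N^*C$ corresponds to the $x$-directions. By the Jacobi identity, $\varepsilon_n$ is a closed two-form in $(x,y)$ with parameters $z$. Its pull-back to $y=0$ vanishes, since $\{\hat\cI,\hat\cI\}\subseteq\hat\cI$. The radial homotopy in $(x,y)$ gives a primitive of degree $n+1$ whose pull-back also vanishes. Lift it to $\eta\colon E\to\fm^{n+1}$ with $\eta(N^*C)\subseteq\hat\cI$. For $s-\eta$ the error lies in $\fm^{n+1}$. In the limit we obtain $\varepsilon=0$.

Now write $x^i,y_i$ for the images under $s$ of dual frames. The commuting derivations $\{\cdot,y_i\}$ and $\{x^i,\cdot\}$ act on them as $\partial_{x^i}$ and $\partial_{y_i}$. Taylor's formula gives $J|_C=\CC[[x,y]]\mathbin{\hat\otimes}\mathcal Z$ as Poisson algebras, where $\mathcal Z$ is the joint kernel of these derivations. We have $\hat\cI=(y)$, and its normalizer is $\hat\cB=\hat\cI\oplus\mathcal Z$. So $\mathcal Z\cong p^*J_\red$ as Poisson algebras, and this defines the coordinates $z$. Finally, exponential maps are the sections of an affine bundle, so they extend from $C$ to $M$.
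\end{proof}

We use this exponential map from now on. Along $C$ we take frames in which $x$ and $y$ are dual and $z$ is pulled back from $M_\red$. Let $\cT_\N$ and $\cD_\N$ be the bundles over $C$ of cochains which are constraint for $(J|_C,\hat\cB,\hat\cI)$. Put
\[
\ft_\N=\bigl\{\alpha\in\ft\bigm|\iota^*\alpha\in\Omega(C,\cT_\N)\text{ and }(\iota^*\alpha)_\red=p^*\alpha_\red\text{ for some }\alpha_\red\in\ft(M_\red)\bigr\},
\]
and define $\fd_\N$ in the same way. These are sub-DGLAs, independent of the exponential map, and $\alpha\mapsto\alpha_\red$ is a morphism.

\begin{lemma}[Resolution]\label{lem:res}
The $D$-cohomology of $\ft_\N$ and of $\fd_\N$ is concentrated in form degree zero, where it equals $\tau(T_\N)$ and $\tau(D_\N)$, respectively.
\end{lemma}

\begin{proof}
In degree zero this follows from Lemma~\ref{lem:coeff} and the connectedness of the fibres of $p$. Let $e_k$ be the frame of $TM$ dual to the $u^k$. Fedosov's homotopy is $H=\frac1{a+l}\sum_ku^k\,\mathrm i(e_k)$ on $a$-forms whose coefficients have degree $l$ in $u$, and $H=0$ on zero-forms. We have
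\[
\iota^*\sum_ku^k\,\mathrm i(e_k)\alpha=\sum x^i\,\mathrm i(e_{x^i})\iota^*\alpha+\sum y_i\,\iota^*\mathrm i(e_{y_i})\alpha+\sum z^j\,\mathrm i(e_{z^j})\iota^*\alpha .
\]
Let $\alpha$ be constraint. The coefficients of type (a) in Lemma~\ref{lem:coeff} stay in $\hat\cI$. Modulo $\hat\cI$, those of type (b) receive a contribution only from the last sum, because the $e_{x^i}$ span $F$. This contribution is pulled back from $M_\red$. Thus $H$ preserves $\ft_\N$ and $\fd_\N$.

In positive form degree, $DH+HD$ is $-\id$ plus an operator raising the degree in $u$. It is therefore invertible on these subcomplexes. As it commutes with $D$, closed forms of positive degree are exact.
\end{proof}

\begin{lemma}\label{lem:hkr}
A symmetric $\delta$-cocycle $c\in\fd_\N$ of arity two equals $\delta S$ for some $S\in\fd_\N$.
\end{lemma}

\begin{proof}
By the Hochschild--Kostant--Rosenberg theorem, $c=\delta S$ for a unique $S=\sum_{|\gamma|\ge2}S_\gamma\partial^\gamma$. The coefficient $c_{\alpha,\beta}$ is a nonzero multiple of $S_{\alpha+\beta}$. A normal $\gamma$ can be written as $\alpha+\beta$ with $\alpha\neq0$ and $\beta$ normal. A reduced $\gamma$ is a sum of two reduced indices. Now apply Lemma~\ref{lem:coeff}.
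\end{proof}

Let $\cT_0\subseteq\cT_\N$ be the kernel of the fibrewise reduction.

\begin{lemma}\label{lem:acyclic}
The complex of bundles $(\cT_0,[\tau\pi,\,\cdot\,])$ is contractible.
\end{lemma}

\begin{proof}
It is the tensor product of $(p^*\cT_\red,[p^*\tau\pi_\red,\,\cdot\,])$ with the ideal generated by $y$ and $\partial_x$ in the multivector fields in $(x,y)$. Through $\pi_0$, the latter factor is the part of the formal de Rham complex generated by $y$ and $\mathrm dy$. Contraction with $\sum y_i\partial_{y_i}$, divided by the degree in $y$ and $\mathrm dy$, contracts it.
\end{proof}

We can now split the connection as well. Put $\Pi=\lambda\tau\pi$. Choose a metric connection on $F$, and let $\Gamma$ be its local connection form, acting on $(x,y)$ by linear vector fields.

\begin{proposition}[Splitting of the connection]\label{prop:split}
There is a one-form $\xi\in\lambda^{-1}\ft_\N$ of arity zero with $\xi_\red=0$ such that the gauge transform $\Pi'=e^\xi\cdot\Pi$ satisfies
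\begin{equation}\label{eq:split}
\iota^*(A+\Pi')=\Gamma+\lambda\pi_0+\lambda^{-1}\varrho+p^*(A_\red+\Pi_\red).
\end{equation}
Here $\varrho=\sum\varrho^j_i\,x^iy_j$ is a two-form with $\sum\varrho^i_i=0$.
\end{proposition}

\begin{proof}
The connections $\iota^*D$ and $\mathrm d+\Gamma+p^*A_\red$ both preserve $\hat\cI$, $\hat\cB$ and $\tau\pi$, and they agree on $\hat\cB/\hat\cI$. Their difference $V$ is therefore a one-form with values in the cocycles of $\cT_0$. By Lemma~\ref{lem:acyclic}, $V=-[h,\tau\pi]$ for some $h\in\Omega^1(C,\hat\cI)$. Extend $h$ to $M$ and put $\xi=h/\lambda$.

The gauge series is finite, since $\xi$ has positive form degree. It adds to $\Pi$ the term $[\xi,\Pi]$, which restricts to $-V$, and a two-form of arity zero, order $\lambda^{-1}$ and reduction zero. This gives \eqref{eq:split} with some $\varrho\in\Omega^2(C,\hat\cI)$. The Maurer--Cartan equation in arity one says that $-[\tau\pi,\varrho]$ is the curvature of $\Gamma$. This curvature is the Hamiltonian vector field of a trace-free bilinear function of $x$ and $y$. Since $[\tau\pi,\,\cdot\,]$ is injective on $\hat\cI$ by Lemma~\ref{lem:acyclic}, $\varrho$ has the stated form.
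\end{proof}

\section{Quantization and Reduction}\label{sec:main}

We give a term of order $\lambda^r$ and arity $m$ the \emph{weight} $r-m+1$. Let $W^w$ denote the Laurent series whose terms all have weight at least $w$. Brackets add weights, $D$ preserves them, and $\delta$ lowers them by one. The elements $A$, $\Pi$, $\xi$ and $\Pi'$ have weight zero. By (K1), $K_n$ raises the total weight by $n-1$. Hence $\cK$ converges on $W^0\ft$ and can be twisted by Maurer--Cartan elements in it.

On $\fd$ we also use Deligne's d\'ecalage
\[
\tW^w=\{\alpha\in W^w\mid\delta\alpha\in W^w\},\qquad W^{w+1}\subseteq\tW^w\subseteq W^w.
\]
This is a complete DGLA filtration. As $K_1$ takes values in cocycles, $\cK$ and its twists are filtered from $W$ to $\tW$. The part of weight $w$ of $\alpha\in\tW^w$ is a $\delta$-cocycle, and its antisymmetrization is a multivector field $q(\alpha)$. By the Hochschild--Kostant--Rosenberg theorem this defines a morphism of DGLAs
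\[
q\colon\gr_{\tW}\fd((\lambda))\longrightarrow\gr_W\ft((\lambda)),\qquad q\circ K_1=\id .
\]
It maps constraint elements to constraint elements.

Let $\cM$ be the set of Maurer--Cartan elements $Z\in\tW^0\fd_\N$ with $q(Z)=\Pi$. Let $G$ be the gauge group of $W^1\fd_\N$. Its Lie algebra consists of operators of arity one and order $O(\lambda)$, and of one-forms of arity zero without pole. For $\zeta$ in this Lie algebra,
\begin{equation}\label{eq:gauge}
e^\zeta\cdot Z\equiv Z-\delta\zeta\mod W^1,
\end{equation}
so $G$ acts on $\cM$. We write $\MC(\fg,Z)$ for the set of gauge classes of Maurer--Cartan elements of $\fg$, with the differential $d_Z$ twisted by $Z$.

\begin{lemma}\label{lem:end}
The map $\star\mapsto\tau\star$ induces a bijection $\Def(M,C)\to\cM/G$. For each $Z\in\cM$, the map $\alpha\mapsto Z+\alpha$ induces a bijection $\MC(\tW^1\fd_\N,Z)\to\cM/G$.
\end{lemma}

\begin{proof}
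By Lemmas~\ref{lem:res} and~\ref{lem:gm}, $\tau$ identifies $\Def(M,C)$ with the gauge classes in $\lambda\fd_\N[[\lambda]]$. An element $Z\in\cM$ has no pole, and modulo $\lambda$ it is a $D$-closed two-form of arity zero. By Lemma~\ref{lem:res} this form is $D\eta$ with $\eta\in\fd_\N$. Then $e^\eta\cdot Z\in\lambda\fd_\N[[\lambda]]$, which proves that the first map is surjective.

Suppose that $e^\zeta\cdot\tau\star=\tau\star'$. Modulo $\lambda$, $\zeta$ is a closed one-form of arity zero, hence equal to $Df$ with $f\in\fd_\N$. The element $\exp(-d_{\tau\star}f)$ fixes $\tau\star$, and $e^\zeta\exp(-d_{\tau\star}f)$ lies in the gauge group of $\lambda\fd_\N[[\lambda]]$. This proves injectivity.

If $Z'\in\cM$, the part of weight zero of $Z'-Z$ is a symmetric cocycle of arity two. By Lemma~\ref{lem:hkr} and \eqref{eq:gauge} an element of $G$ removes it. Then $Z'-Z\in W^1$, and the Maurer--Cartan equations give $Z'-Z\in\tW^1$. If $e^\zeta\in G$ relates two elements of $Z+\tW^1$, then $\zeta\in\tW^1$ by \eqref{eq:gauge}. So the second map is bijective.
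\end{proof}

Next we compute Kontsevich's morphism on \eqref{eq:split}. Let $\mu_m$ be the $m$-fold Moyal product of $\lambda\pi_0$ on $\CC[[x,y]]$. For an operator $c$ of arity $m$ in the variables $z$ put $j(c)=\mu_m\otimes c$.

\begin{lemma}[Factorization]\label{lem:factor}
If $\gamma$ involves only $z$ and $\partial_z$, then
\[
K(\Gamma+\lambda\pi_0+\lambda^{-1}\varrho+\gamma)=\Gamma+\bigl(j(\mu)-\mu\bigr)+\lambda^{-1}\varrho+j\bigl(K(\gamma)\bigr).
\]
The corresponding multilinear identities hold for arguments $\gamma_1,\dots,\gamma_n$ of any degree.
\end{lemma}

\begin{proof}
By (K2), $\Gamma$ contributes only through $K_1$. Consider a graph with $a$ vertices carrying $\pi_0$ and $b$ vertices carrying $\varrho$. It can contribute only if no edge ends at a $\pi_0$ and no edge joins one of these $a+b$ vertices to a $\gamma$.

Suppose that some vertex carries $\gamma$. Use it to fix translation and scaling, and integrate first over the positions of the $a+b$ vertices. This fibre has dimension $2a+2b$, but only $2a$ angle forms depend on it. Hence the weight vanishes unless $b=0$. In that case each $\pi_0$ sends its edges to two ground vertices, and the integral over its position is the constant which occurs in the Moyal product. Summing over these vertices gives the factor $\mu_m$. The rest of the graph is a graph for $K(\gamma)$, with its own weight.

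If no vertex carries $\gamma$, the arity is $2-2b$. For $b=0$ we obtain the Moyal product. For $b=1$ both edges of any $\pi_0$ would end at $\varrho$, which gives weight zero. So only the term $\lambda^{-1}\varrho$ remains.
\end{proof}

The ideal $(y)$ is not a left ideal for the Moyal product, so we change the ordering. Extend the tensor $\sum_i\partial_{x^i}\partial_{y_i}$ from $C$ to a section $\Delta$ of $\mathrm S^2TM$, viewed as a fibrewise operator, and put $\sigma=-\frac\lambda2\Delta\in W^1\fd$. Define
\[
\fh=\{\alpha\in W^1\ft_\N\mid\iota^*\alpha=p^*\alpha_\red\},
\]
where $p^*\alpha_\red$ is regarded as a multivector field in the variables $z$. By \eqref{eq:split}, $\fh$ is a sub-DGLA of $W^1\ft_\N$ for the differential $d_{\Pi'}$. Put
\[
Q=e^\sigma\cdot\cK(\Pi'),\qquad Q+\Phi(\alpha)=e^\sigma\cdot\cK(\Pi'+\alpha).
\]
Thus $\Phi$ is the $L_\infty$-morphism obtained by twisting $\cK$ by $\Pi'$ and composing with $e^{\ad\sigma}$.

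\begin{proposition}\label{prop:middle}
We have $Q\in\tW^0\fd_\N$ and $q(Q)=\Pi'$. The morphism $\Phi$ maps $\fh$ to $\tW^1\fd_\N$, and
\begin{equation}\label{eq:redPhi}
(Q+\Phi(\alpha))_\red=\cK(\Pi_\red+\alpha_\red).
\end{equation}
The inclusion of $\fh$ and the morphism $\Phi$ induce bijections
\[
\MC(W^1\ft_\N,\Pi')\longleftarrow\MC(\fh,\Pi')\longrightarrow\MC(\tW^1\fd_\N,Q).
\]
\end{proposition}

\begin{proof}
Along $C$, the operator $\Delta$ commutes with $\mathrm d+\Gamma$, and $\Delta\varrho=0$ because $\varrho$ is trace-free. Conjugation by $e^\sigma$ turns the Moyal product into
\[
f\circ g=\sum_\alpha\frac{(-\lambda)^{|\alpha|}}{\alpha!}\,\partial_y^\alpha f\,\partial_x^\alpha g ,
\]
for which $(y)$ is a left ideal. Define $j_\circ$ like $j$, using this product. Then $j_\circ(c)$ is constraint with reduction $c$. By \eqref{eq:twist}, \eqref{eq:split} and Lemma~\ref{lem:factor},
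\[
\iota^*\bigl(A+Q+\Phi(\alpha)\bigr)=\Gamma+\bigl(j_\circ(\mu)-\mu\bigr)+\lambda^{-1}\varrho+j_\circ\bigl(p^*K(A_\red+\Pi_\red+\alpha_\red)\bigr),
\]
and likewise for each Taylor coefficient of $\Phi$. As $\iota^*A$ is constraint with reduction $p^*A_\red$, we see that $Q$ and the values of $\Phi$ on $\fh$ are constraint, and \eqref{eq:redPhi} follows. Counting weights gives $q(Q)=\Pi'$, and shows that $q\circ\gr\Phi_1$ is the inclusion of $\gr\fh$.

The map $\alpha\mapsto\iota^*\alpha-p^*\alpha_\red$ identifies $W^1\ft_\N/\fh$ with $W^1\Omega(C,\cT_0)$. On this complex the differential is $\lambda[\tau\pi,\,\cdot\,]$ plus terms raising the form degree. By Lemma~\ref{lem:acyclic} it is acyclic in each weight. So the inclusion is a quasi-isomorphism in each weight, and consequently $\gr\Phi_1$ is injective on cohomology.

By Lemma~\ref{lem:gm} it remains to show that $\gr\Phi_1$ is surjective on $H^0$ and $H^1$. Let $\alpha\in\tW^w\fd_\N$ have degree at most one and be closed in $\gr^w$. Write $q(\alpha)=a+d_{\Pi'}b$ with $a\in\gr^w\fh$ closed and $b\in\gr^w\ft_\N$. Since $b$ has arity at most one, $K_1b$ is constraint. After subtracting $\Phi_1a+d_QK_1b$ we may assume that $q(\alpha)=0$.

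The part of weight $w$ of $\alpha$ is now a symmetric cocycle of arity two. By Lemma~\ref{lem:hkr} it equals $\delta S$ with $S\in W^{w+1}\fd_\N$. Then $\alpha'=\alpha-d_QS$ lies in $W^{w+1}$. Since $\alpha'$ is closed in $\gr^w$, also $\delta\alpha'\in W^{w+1}$. So $\alpha'\in\tW^{w+1}$, and $\alpha$ is exact in $\gr^w$.
\end{proof}

\begin{theorem}[Quantization commutes with reduction]\label{thm:main}
Let $C$ be a closed, reducible and transversal coisotropic submanifold of a Poisson manifold $(M,\pi)$. There is a bijection
\[
\kappa_C\colon\Def(M,C)\longrightarrow\FPois(M,C),
\]
natural under isomorphisms of $(M,\pi,C)$, for which \eqref{eq:main} commutes. That is, $\kappa_C(\star)=[\pi_\lambda]$ implies
\[
\kappa(\star)=[\pi_\lambda]\quad\text{and}\quad\kappa(\star_\red)=[(\pi_\lambda)_\red].
\]
\end{theorem}

\begin{proof}
\emph{The bijection.} The form $\xi$ also belongs to $\tW^0\fd_\N$, and $q(e^{-\xi}\cdot Q)=\Pi$. Hence $e^{-\xi}\cdot Q\in\cM$. We define $\kappa_C^{-1}$ as the composition
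\begin{align*}
\FPois(M,C)&\xrightarrow{\ \tau\ }\MC(W^1\ft_\N,\Pi)\xrightarrow{\ e^\xi\ }\MC(W^1\ft_\N,\Pi')\cong\MC(\tW^1\fd_\N,Q)\\
&\xrightarrow{\ e^{-\xi}\ }\MC(\tW^1\fd_\N,e^{-\xi}\cdot Q)\cong\Def(M,C).
\end{align*}
The first arrow is bijective by Lemmas~\ref{lem:res} and~\ref{lem:gm}. The two identifications are Proposition~\ref{prop:middle} and Lemma~\ref{lem:end}. Explicitly, put $Z=\lambda\tau\pi_\lambda$ and write $\sim$ for gauge equivalence by elements of $W^1$. Then $\kappa_C(\star)=[\pi_\lambda]$ means that
\begin{equation}\label{eq:corr}
\Pi'+\alpha\sim e^\xi\cdot Z\quad\text{and}\quad\tau\star\sim e^{-\xi}e^\sigma\cdot\cK(\Pi'+\alpha)
\end{equation}
for some $\alpha\in\fh$, with constraint gauge transformations.

\emph{The right square.} Reduce \eqref{eq:corr}, using $\xi_\red=0$ and \eqref{eq:redPhi}. This gives
\[
\tau\star_\red\sim\cK(\Pi_\red+\alpha_\red)\sim\cK(Z_\red).
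\]
By Lemma~\ref{lem:end} for $(M_\red,\emptyset)$, we obtain $\kappa(\star_\red)=[(\pi_\lambda)_\red]$.

\emph{The left square.} We now forget the constraints. By \eqref{eq:path}, $\cK$ maps the path $e^{t\xi}\cdot Z$ to a gauge path with generator $\xi+\eta_t$, where $\eta_t\in W^1$. This generator has degree zero and positive form degree, so it has arity zero. Elements of arity zero commute. Therefore $\cK(e^\xi\cdot Z)\sim e^\xi\cdot\cK(Z)$. Since $\sigma\in W^1$ and $e^{\ad\xi}$ preserves $W^1$, \eqref{eq:corr} gives $\tau\star\sim\cK(Z)$. By Lemma~\ref{lem:end} for $(M,\emptyset)$, $\kappa(\star)=[\pi_\lambda]$.

\emph{Naturality.} It suffices to show that $\kappa_C$ does not depend on our choices. Any two sets of choices are joined by a smooth family, parametrized by $t\in\R$. For the map $s$ in Lemma~\ref{lem:normal}, interpolate linearly and run the iteration, which changes nothing at $t=0$ and $t=1$. The remaining choices lie in convex sets.

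Repeat the construction with forms on $M\times\R$, $C\times\R$ and $M_\red\times\R$, and with the pulled back bundles and flat connections. Lemma~\ref{lem:res} remains true: the new complexes do not depend on the exponential map, and integration in $t$ retracts them onto the old ones. The other steps are unchanged. We obtain a bijection between the same two sets. Restriction to $t=0$ and to $t=1$ commutes with every step, so it agrees with both of the given bijections.
\end{proof}

\begin{corollary}[Existence]
A star product is equivalent to a coisotropic one if and only if its Kontsevich class has a constraint representative. In particular, the Kontsevich quantization of $\pi$ is equivalent to a coisotropic star product whose reduction is equivalent to the Kontsevich quantization of $\pi_\red$.
\end{corollary}

\section{Morita Equivalence of Coisotropic Star Products}\label{sec:morita}

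A bimodule over two coisotropic triples has components $(\cE_\tot,\cE_\N,\cE_0)$. Tensor products are formed componentwise, except that the $0$-component of $\cE'\otimes\cE$ is the image of $\cE'_0\otimes\cE_\N+\cE'_\N\otimes\cE_0$. An \emph{equivalence bimodule} is an invertible one \cite{DEW19}. We work over $\CC[[\lambda]]$, and the classical limit is the componentwise quotient by $\lambda$.

We use the structure theorem of \cite[Section~5]{DEW19}. It says that, as a right module, an equivalence bimodule is isomorphic to $(e\cA_\tot^n,e\cA_\N^n,e\cA_0^n)$ for an idempotent matrix $e$ over $\cA_\N$. Moreover, the triple acting from the left is $(\mathrm{End}(\cE_\tot),\mathrm{End}(\cE_\N),\mathrm{Hom}(\cE_\N,\cE_0))$. Thus the right module $\cE_\N$ determines everything.

Let $\Omega_\N=\{\beta\in\Omega(M)\mid\iota^*\beta\in p^*\Omega(M_\red)\}$, with cohomology $H_\N$. A \emph{constraint line bundle} $\bL$ consists of line bundles $L\to M$ and $L_\red\to M_\red$ and an isomorphism $\iota^*L\cong p^*L_\red$. It defines a bimodule $\Gamma(\bL)$ over the classical triple. The components are all sections of $L$, those whose restriction to $C$ is pulled back from $M_\red$, and those vanishing on $C$.

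Choose a connection $\nabla$ on $L$ whose restriction to $C$ is pulled back from $L_\red$. Its curvature $R^\nabla$ lies in $\Omega_\N$, and $c_1(\bL)=\frac{\mathrm i}{2\pi}[R^\nabla]\in H^2_\N$ does not depend on $\nabla$.

As in \cite{BDW12}, a closed two-form $\beta$ acts on formal Poisson structures by
\[
\beta\cdot\pi_\lambda=\pi_\lambda(1+\lambda\beta\pi_\lambda)^{-1},
\]
in terms of coefficient matrices. Equivalently, $P_t=\lambda\,(t\beta)\cdot\pi_\lambda$ solves
\begin{equation}\label{eq:ode}
\dot P_t(\mathrm df,\mathrm dg)=\beta(X_f,X_g),\qquad X_f=P_t(\,\cdot\,,\mathrm df).
\end{equation}
If $\beta\in\Omega_\N$ and $\pi_\lambda$ is constraint, then so is $P_t$, by \eqref{eq:ode} and induction on the order in $\lambda$.

Following \cite{CFT02,Sev03}, we view a Maurer--Cartan element of $\fd$ as a triple $(m,D',b)$. Here $m$ is a fibrewise product, $D'$ is a connection preserving it, and $b$ is a two-form with $D'^2=[b,\,\cdot\,]_m$ and $D'b=0$. Fibrewise operators act by conjugation. A one-form $\eta$ of arity zero acts by
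\[
(m,D',b)\longmapsto\bigl(m,\ D'+[\eta,\,\cdot\,]_m,\ b+D'\eta+\tfrac12[\eta,\eta]_m\bigr).
\]
For $\ft$ the same holds with Poisson brackets in place of commutators. We write $Z+\beta$ for the result of adding a closed scalar form $\beta$ to $b$.

\begin{lemma}\label{lem:bfield}
Let $\beta\in\Omega^2_\N$ be closed and let $\star,\star'$ be coisotropic. Then $\kappa_C(\star')=\beta\cdot\kappa_C(\star)$ if and only if $\tau\star'$ and $\tau\star+\beta$ lie in the same $G$-orbit. The action on $\FPois(M,C)$ is well defined and depends only on $[\beta]\in H^2_\N$.
\end{lemma}

\begin{proof}
We first show that $\tau P_0+\beta\sim\tau P_1$ by a constraint gauge transformation. On the formal neighbourhood of the diagonal in $M\times M$, the radial homotopy of the exponential map gives a one-form $\theta$ with $\mathrm d\theta=\mathrm{pr}_2^*\beta-\mathrm{pr}_1^*\beta$. Let $\eta$ and $\vartheta$ be its components along the first and the second factor. Writing $\mathrm d_u$ for the fibrewise differential, we get
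\[
D\eta=-\beta,\qquad D_v\vartheta=\mathrm d_u\eta(v)\ \text{ for }v\in TM,\qquad\mathrm d_u\vartheta=\tau\beta .
\]
The homotopy preserves $C\times C$ and is compatible with $p\times p$. So the restriction of $\theta$ to $C\times C$ is pulled back from $M_\red\times M_\red$. It follows that $\eta$ and $V_t=\tau P_t(\vartheta,\,\cdot\,)$ belong to $W^1\ft_\N$.

Let $(V_t,\eta)$ act infinitesimally on $(\tau P_t,D,(1-t)\beta)$. The bracket of $f$ and $g$ changes by $\mathrm d_u\vartheta(X_f,X_g)$, which is $\tau\dot P_t(\mathrm df,\mathrm dg)$ by \eqref{eq:ode}. The connection changes by $-DV_t+\{\eta,\,\cdot\,\}=0$. The last entry changes by $-\beta$. So this family is a gauge path, as required.

Scalar forms are central, so adding $\beta$ commutes with gauge transformations, and adding an exact form is itself one. This proves the last assertion. Finally, $\beta\in\fh$ and $\cK(Z+\beta)=\cK(Z)+\beta$ by (K2). Adding $\beta$ throughout \eqref{eq:corr} and using Lemma~\ref{lem:end} gives the first assertion.
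\end{proof}

\begin{lemma}\label{lem:module}
If $\tau\star'$ and $\tau\star+R^\nabla$ lie in the same $G$-orbit, then there is a $(\star',\star)$-equivalence bimodule of triples with classical limit $\Gamma(\bL)$. Its reduction has classical limit $\Gamma(L_\red)$.
\end{lemma}

\begin{proof}
We use $\star$ and $\star'$ also for the fibrewise products. By hypothesis there is a one-form $\eta\in\fd_\N[[\lambda]]$ with $R^\nabla+D\eta+\eta\star\eta=0$, and a constraint isomorphism $\id+O(\lambda)$ from $(J[[\lambda]],\star',D)$ to $(J[[\lambda]],\star,D+[\eta,\,\cdot\,])$. The connections
\[
s\mapsto(\nabla+D)s+\eta\star s\quad\text{and}\quad t\mapsto(\nabla+D)t-t\star\eta
\]
on $L\otimes J[[\lambda]]$ and $L^*\otimes J[[\lambda]]$ are flat. Let $\cE_\tot$ be the space of flat sections of the first bundle. Let $\cE_\N$ consist of the constraint ones, and $\cE_0$ of those with reduction zero. Define $\cE'$ in the same way from the second bundle. Fibrewise multiplication makes $\cE$ and $\cE'$ bimodules and gives a Morita context between the two triples.

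Modulo $\lambda$, the proof of Lemma~\ref{lem:res} applies to the first connection, say $D_L$. Thus its constraint complex is exact in positive degree. Moreover, a section $s$ of $L$ has the unique flat extension $\lim_n(\id+HD_L)^ns$, which is constraint if $s$ is. By exactness, flat sections lift to all orders in $\lambda$. The same holds on $M$ and $M_\red$ without constraints, and for $L^*$. This gives the classical limits.

There are finitely many constraint sections of $L$ and $L^*$ with $\sum t_i(s_i)=1$. To see this, take such sections on $M_\red$, pull them back and extend them to $M$. The sum is then $1-g$ with $g\in\cI$, and one adds $g$ times any such family on $M$. After lifting, $\sum t_i\star s_i$ and $\sum s_i\star t_i$ are $1+O(\lambda)$, and hence invertible in the $\N$-algebras.

Both pairings of the Morita context are therefore surjective, and thus bijective, on the $\N$- and $\tot$-components. We may assume $\sum t_i\star s_i=1$. Then $a=\sum t_i\star(s_i\star a)$ shows that the $0$-component is mapped onto $\cI[[\lambda]]$, and likewise for the other pairing. So $\cE'$ is inverse to $\cE$.
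\end{proof}

\begin{theorem}[Morita classification]\label{thm:morita}
Under the assumptions of Theorem~\ref{thm:main}, let $\star$ and $\star'$ be coisotropic star products.
\begin{enumerate}
\item For a constraint line bundle $\bL$, the bimodule $\Gamma(\bL)$ is the classical limit of a $(\star',\star)$-equivalence bimodule of triples if and only if
\[
\kappa_C(\star')=\bigl(-2\pi\mathrm i\,c_1(\bL)\bigr)\cdot\kappa_C(\star).
\]
\item The two triples are Morita equivalent if and only if this equation holds for some $\bL$ after $\star'$ is pulled back by a Poisson diffeomorphism preserving $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Lemmas~\ref{lem:bfield} and~\ref{lem:module}. Conversely, let $\cE$ be an equivalence bimodule, given by an idempotent $e$. Its classical limit $e_0$ has entries in $\cB$. It therefore defines vector bundles on $M$ and on $M_\red$ whose pull-backs to $C$ agree. They have rank one, since $e_0$ is full and $\mathrm{End}(\cE_\tot)$ is commutative modulo $\lambda$. Call this constraint line bundle $\bL$.

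Choose $\star''$ with $\kappa_C(\star'')=R^\nabla\cdot\kappa_C(\star)$, and let $\cE''$ be the bimodule of Lemma~\ref{lem:module}. The finitely generated projective right modules $\cE_\N$ and $\cE''_\N$ are isomorphic modulo $\lambda$. Such an isomorphism lifts, because $\lambda$ lies in the Jacobson radical. By the structure theorem, the lift induces an isomorphism $T$ between the triples of $\star'$ and $\star''$.

Modulo $\lambda$, $T$ is the pull-back by a Poisson diffeomorphism $\psi$ preserving $C$. The remaining factor is an isomorphism $\id+O(\lambda)$ between bidifferential star products, so it is a series of differential operators \cite{GR99}. Hence $\kappa_C(\psi^*\star')=\kappa_C(\star'')$, which proves the second part. If the classical limit of $\cE$ is $\Gamma(\bL)$ as a bimodule, we lift this identification and obtain $\psi=\id$. This proves the first part.
\end{proof}

\begin{corollary}[The symplectic case]
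Let $M$ be symplectic, with $\omega=-\pi^{-1}$, and let $C$ be closed, coisotropic and reducible. Put $c_C(\star)=[-(\lambda\pi_\lambda)^{-1}]$ if $\kappa_C(\star)=[\pi_\lambda]$. This defines a bijection
\[
c_C\colon\Def(M,C)\longrightarrow\frac{[\omega]}\lambda+H^2_\N[[\lambda]].
\]
Two triples are Morita equivalent if and only if $\psi^*c_C(\star')-c_C(\star)=2\pi\mathrm i\,c_1(\bL)$ for a symplectomorphism $\psi$ preserving $C$ and a constraint line bundle $\bL$.
\end{corollary}

\begin{proof}
Put $\omega_\lambda=-\pi_\lambda^{-1}$. The condition $\pi_\lambda(\mathrm d\cI,\mathrm d\cB)\subseteq\cI[[\lambda]]$ says that $\pi_\lambda^\sharp$ maps $N^*C[[\lambda]]$ into, and hence onto, $F[[\lambda]]$. This means that the closed form $\iota^*\omega_\lambda$ is basic. In that case $\cB[[\lambda]]$ is the normalizer of $\cI[[\lambda]]$, and so a Poisson subalgebra. Thus $\pi_\lambda$ is constraint if and only if $\omega_\lambda\in\Omega_\N[[\lambda]]$.

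Contraction with $\omega_\lambda$ then identifies the constraint vector fields with $\Omega^1_\N[[\lambda]]$. By Moser's argument, two such forms are equivalent if and only if they are cohomologous in $\Omega_\N[[\lambda]]$. Finally, the action of $\beta$ subtracts $\beta$ from $\omega_\lambda/\lambda$.
\end{proof}

The short exact sequence $0\to\Omega_\N\to\Omega(M)\oplus\Omega(M_\red)\to\Omega(C)\to0$ gives an exact sequence
\[
H^1(C)\longrightarrow H^2_\N\longrightarrow H^2(M)\oplus H^2(M_\red)\longrightarrow H^2(C).
\]
Its last map expresses the matching condition on Deligne classes found in \cite{Bor04}. Its first term is the group by which the bimodules are classified there.

\section{A Constraint without Quantization}\label{sec:counter}

A zero of a Poisson structure is a reducible coisotropic submanifold, and a coisotropic star product for it makes evaluation at this point a character. We construct a zero at which no star product has a character.

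From \cite{Wil07} we take the idea of making the bracket of two coordinates equal to a quadratic Casimir function. In that example the obstruction can be removed by adding a constant to the bracket. To exclude this, we give a second symplectic leaf a monodromy. It forces the Casimir element to be normalized as in the oscillator representation, whereas a character requires the normalization of the trivial representation.

Let $\fg=\mathfrak{sp}_4(\R)$, with quadratic Casimir function $\Psi$ on $\fg^*$. The quadratic momentum map $\nu\colon\R^4\to\fg^*$ satisfies $\Psi\circ\nu=0$. On $\R^4\setminus\{0\}$ it is a symplectic double covering of a minimal nilpotent orbit $O$. The stabilizer of $e\in O$ is $\mathfrak{sl}_2\ltimes\mathfrak{heis}(V)$, where $V=\R^2$ has the basis $v_1,v_2$, and $\mathrm d\Psi(e)$ spans the centre of the Heisenberg algebra.

Let $S$ be the Slodowy slice at $e$, with its transverse Poisson structure \cite{GG02}. Its linear coordinates are the elements of the stabilizer, where $\mathfrak{sl}_2$, $V$ and the centre have degrees $2$, $3$ and $4$. The bracket is polynomial of degree $-2$, its linear part is the Lie bracket, and the coordinates in $\mathfrak{sl}_2$ generate the linear action. We may take $\Psi|_S$ as the last coordinate. Invariance and homogeneity then give $\{v_1,v_2\}=a\Psi|_S+b\Psi'$, where $a\ne0$ and $\Psi'$ is the Casimir function of $\mathfrak{sl}_2$.

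Put $\fk=\mathfrak{su}_2^{\oplus3}$ and $\fs=\fg\oplus\mathfrak{sl}_2\oplus\fk$, and consider the Poisson manifold
\[
P=(\fg^*\times_\R S)\times\fk^*\cong\R^{24},
\]
where the fibre product is taken over $\Psi$. Its coordinates are the elements of $\fs\oplus V$. Their brackets are those of $\fs\ltimes V$, except that
\begin{equation}\label{eq:vv}
\{v_1,v_2\}=a\Psi+b\Psi'.
\end{equation}
The map $\varphi=(\nu,0)\colon\R^4\to P$ is Poisson, and $O\times\{0\}$ is a leaf, again called $O$. For $e\in O$ let $\fl_e$ be the conormal Lie algebra of this leaf. Put $\varpi=\partial_{v_1}\wedge\partial_{v_2}$, and fix points $e_i=\varphi(w_i)$, $i=1,2$, on different rays in $O$.

\begin{lemma}\label{lem:swap}
The Lie algebra $\fl_e$ is perfect, and $\varpi$ defines a nonzero class in $H^2(\fl_e)$. There is a germ of a Poisson diffeomorphism $\psi\colon(P,e_1)\to(P,e_2)$ with $\psi^*[\varpi]\ne[\varpi]$. It can be chosen to preserve the orientation, to map the radial tangent vector $e_1$ to $-e_2$, and to be a product with the identity of the last factor $\mathfrak{su}_2^*$.
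\end{lemma}

\begin{proof}
Apply the splitting theorem \cite{Wei83} to $\fg^*$. It shows that the germ of $P$ at each $e\in O$ is isomorphic to $\R^4\times(S\times_\R S)\times\fk^*$. Hence
\[
\fl_e=\bigl((\mathfrak{sl}_2\oplus\mathfrak{sl}_2)\ltimes\mathfrak{heis}(V\oplus V)\bigr)\oplus\fk ,
\]
which is perfect. Let $\varpi'$ be the area form of the other copy of $V$. Both $\varpi$ and $\varpi'$ are cocycles invariant under the Levi factor. The invariant coboundaries are the multiples of $\varpi+\varpi'$. Thus $[\varpi]\ne0$, and exchanging the two copies of $S$ sends $[\varpi]$ to $[\varpi']=-[\varpi]$.

Identify the germs at $e_1$ and $e_2$, using a linear symplectic map of the factor $\R^4$ to match the tangent vectors. If necessary, compose with the exchange of the copies of $S$ to achieve $\psi^*[\varpi]\ne[\varpi]$. If necessary, also exchange the first two factors of $\fk^*$. This reverses the orientation and fixes $[\varpi]$.
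\end{proof}

Write $P=P_0\times\mathfrak{su}_2^*$. In a neighbourhood of the arc $[0,e_1]\cup[0,e_2]\subseteq P_0$, glue small neighbourhoods of the two end points by $\psi$. Because of the condition on the tangent vectors, the arc closes up to a piecewise smooth embedded circle. A sufficiently small regular neighbourhood of this circle is an orientable Hausdorff Poisson manifold $M_0\cong S^1\times\R^{20}$.

Multiply the Poisson structure of $M_0\times\mathfrak{su}_2^*$ by a compactly supported radial function on $\mathfrak{su}_2^*$ which equals $1$ near $0$. This is a Casimir function, so the result is Poisson. Embed $S^1\times\R^3$ as an open subset of $\R^4$ and extend by zero. We obtain a Poisson structure $\pi$ on $\R^{24}$. By construction there is a Poisson local diffeomorphism $k\colon N\to\R^{24}$, defined on a neighbourhood $N\subseteq P$ of the arc, with $k\circ\psi=k$ near $e_1$. We may assume $k(0)=0$.

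Choose a star-shaped open neighbourhood $U\subseteq\varphi^{-1}(N)$ of $0$ which contains $w_1$ and $w_2$. The multivector fields along $\varphi$ form the complex of the Lie algebroid $\varphi^*T^*P$, whose anchor sends $\mathrm df$ to $\{\varphi^*f,\,\cdot\,\}$.

\begin{lemma}\label{lem:cohom}
Every one-cocycle of $\varphi^*T^*P$ is exact near $w_1$. Every two-cocycle on $U$ is cohomologous to $c\varpi$ for a constant $c$.
\end{lemma}

\begin{proof}
Near $w_1$ the algebroid is transitive, with perfect isotropy algebras. So a one-cocycle vanishes on the isotropy and is a closed one-form. This gives the first claim.

Write $C^\infty(U)=\CC\oplus C^\infty_0$, where $C^\infty_0$ consists of the functions vanishing at $0$. The Casimir element of $\fg$ acts as a nonzero multiple of $\mathsf E(\mathsf E+4)$, where $\mathsf E$ is the Euler vector field. This operator is invertible on $C^\infty_0$: for $l=0,4$ the inverse of $\mathsf E+l$ is $f\mapsto\int_0^1t^{l-1}f(t\,\cdot)\,\mathrm dt$. Central elements without constant term act by zero on Lie algebra cohomology. Together with Whitehead's lemmas this gives
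\[
H^2(\fs,C^\infty(U))=0\quad\text{and}\quad H^1(\fs,C^\infty(U)\otimes V^*)=0 .
\]
After subtracting coboundaries, a two-cocycle therefore vanishes first on $\fs\times\fs$ and then also on $\fs\times V$. It then equals $c\varpi$ for a function $c$. By \eqref{eq:vv}, the bracket of $\mathrm dv_1$ and $\mathrm dv_2$ takes values in $\fs$. So the cocycle identity on $\fs\times V\times V$ says that $c$ is invariant, and hence constant.
\end{proof}

Let $*$ be the Moyal product on $U$. Differential operators along $\varphi$ are finite sums $f\mapsto\sum g_\alpha\,\varphi^*\partial^\alpha f$ with $g_\alpha\in C^\infty(U)$. We use the obstruction theory for morphisms as in \cite{Bor04}.

\begin{lemma}\label{lem:morphism}
For every star product $\star$ on $(\R^{24},\pi)$ there is an algebra morphism
\[
\rho\colon(C^\infty(\R^{24})[[\lambda]],\star)\longrightarrow(C^\infty(U)[[\lambda]],*)
\]
deforming $(k\circ\varphi)^*$.
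\end{lemma}

\begin{proof}
Pull $\star$ back to $N$, where it is invariant under $\psi$. An \emph{$r$-lift} is a unital series $\rho=\varphi^*+O(\lambda)$ of differential operators along $\varphi$ which is multiplicative modulo $\lambda^{r+1}$. The leading coefficient of its defect is a Hochschild cocycle. The Hochschild differential does not act on the coefficient functions, so the Hochschild--Kostant--Rosenberg theorem applies. It writes this cocycle as a bivector field $o(\rho)$ along $\varphi$ plus a coboundary. In particular a $1$-lift exists, since $\varphi$ is Poisson.

Let $r\ge1$. The Jacobi identity for commutators shows that $o(\rho)$ is a cocycle of $\varphi^*T^*P$. Adding $\lambda^rX+O(\lambda^{r+1})$ to $\rho$, for a vector field $X$ along $\varphi$, gives an $r$-lift. It changes $o(\rho)$ by a fixed nonzero multiple of $\mathrm dX$. So if $o(\rho)$ is exact, a correction of order $\lambda^r$ yields an $(r+1)$-lift.

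Near $w_1$, the class of $o(\rho)$ is the same for all $r$-lifts. Indeed, suppose that two of them first differ by $\lambda^lX$ with $l\le r$. Then $X$ is a vector field along $\varphi$. If $l=r$, the obstructions differ by a coboundary. If $l<r$, then $X$ is closed, so $X=\{f,\varphi^*\,\cdot\,\}$ by Lemma~\ref{lem:cohom}. Composing one lift with $\exp(\lambda^{l-1}\ad_*f)$ increases $l$ and does not change its obstruction.

Now let $\rho$ be an $r$-lift on $U$, with $o(\rho)$ cohomologous to $c\varpi$. The germ $\psi$ lifts to a symplectic germ $\tilde\psi\colon(U,w_1)\to(U,w_2)$. All star products on a symplectic ball are equivalent \cite{GR99}, so $\tilde\psi^*$ deforms to an isomorphism of germs of Moyal algebras. Transporting $\rho$ from $w_2$ to $w_1$ gives a second $r$-lift near $w_1$, with obstruction $\psi^*o(\rho)$. Restricting to $\fl_{e_1}$, we find $c[\varpi]=c\,\psi^*[\varpi]$. By Lemma~\ref{lem:swap}, $c=0$. Induction on $r$ completes the proof.
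\end{proof}

\begin{theorem}[A point which cannot be quantized]\label{thm:counter}
The smooth Poisson structure $\pi$ on $\R^{24}$ vanishes at $0$, and no star product for $\pi$ admits a $\CC[[\lambda]]$-linear character $\chi$ with $\chi(f)=f(0)+O(\lambda)$. In particular, $\Def(\R^{24},\{0\})=\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $\star$ and $\chi$ exist. Let $\fm$ be the vanishing ideal of $0$ and put $\fn=\fm+\lambda\cA[[\lambda]]$. This is a two-sided ideal for $\star$. It is a Lie algebra for $[f,g]_\lambda=\lambda^{-1}(f\star g-g\star f)$, and its $\star$-powers are Lie ideals. The quotient $\fn/\fn^2$ is spanned by $\lambda$ and the coordinates $\fs\oplus V$, cut off away from $0$. Hence the kernel of the surjection $\fn/\fn^3\to\fm/\fm^3$ is abelian and is spanned by $\lambda$, $\lambda^2$ and $\lambda(\fs\oplus V)$.

By the theorems of Levi and Weyl, $\fs$ lifts to a subalgebra of $\fn/\fn^3$ and $V$ lifts to a submodule. Denote the lifts by hats. Let $\hat\Psi$ and $\hat\Psi'$ be the Casimir elements formed from them with $\star$. By \eqref{eq:vv}, the invariant element $[\hat v_1,\hat v_2]_\lambda-a\hat\Psi-b\hat\Psi'$ lies in the kernel. Since $\fs\oplus V$ has no invariants, it is congruent to $c_1\lambda+c_2\lambda^2$ for two constants.

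The character $\chi$ vanishes on brackets and maps $\fn^3$ into $(\lambda^3)$. As $\fs$ is perfect, $\chi$ vanishes modulo $\lambda^3$ on the lift of $\fs$. Hence $c_1=c_2=0$, that is
\begin{equation}\label{eq:rel}
[\hat v_1,\hat v_2]_\lambda\equiv a\hat\Psi+b\hat\Psi'\mod\fn^3 .
\end{equation}

Now apply the morphism $\rho$ of Lemma~\ref{lem:morphism}. Filter $C^\infty(U)[[\lambda]]$ by the order of vanishing at $0$, giving $\lambda$ degree two. Then $\rho(\fn)$ has degree at least $2$, and $\rho(\fn^3)$ has degree at least $6$. For $s\in\fs$, the part of degree two of $\rho(\hat s)$ is $\varphi^*s$ plus a multiple of $\lambda$. This multiple vanishes on brackets and is therefore zero.

In particular, $\rho(\hat s)$ has degree at least $3$ for $s\in\mathfrak{sl}_2$, so $\rho(\hat\Psi')$ has degree at least $6$. Since $V=[\mathfrak{sl}_2,V]$, and bracketing with an element of degree at least $3$ raises the degree, the $\rho(\hat v_i)$ have degree at least $6$ as well. By \eqref{eq:rel}, the part of degree four of $\rho(\hat\Psi)$ vanishes.

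On the other hand, let $s_i$ and $s^i$ be dual bases of $\fg$ with $\Psi=\sum s_is^i$. That part equals
\[
\sum_i\nu^*s_i*\nu^*s^i=\nu^*\Psi+\lambda^2\sum_iC_2(\nu^*s_i,\nu^*s^i),
\]
where $C_2$ is the second term of the Moyal product. Here $\nu^*\Psi=0$. On quadratic polynomials $C_2$ is a nonzero invariant bilinear form, and hence a nonzero multiple of the Killing form. So the last sum is a nonzero multiple of $\dim\fg$, which is a contradiction.
\end{proof}

\appendix

\section{Maurer--Cartan Elements}

Let $\fg=\fg_1\supseteq\fg_2\supseteq\cdots$ be a DGLA with a complete filtration such that $d\fg_n\subseteq\fg_n$ and $[\fg_m,\fg_n]\subseteq\fg_{m+n}$. For $x$ of degree one put $R(x)=dx+\frac12[x,x]$ and $d_x=d+[x,\,\cdot\,]$. For $\zeta$ of degree zero, the gauge path $x_t=e^{t\zeta}\cdot x$ is defined by $\dot x_t=-d_{x_t}\zeta$.

Let $\Phi\colon\fg\to\fg'$ be a filtered $L_\infty$-morphism, and let $\Phi_1^x$ be the linear part of its twist by $x$. Then $R(\Phi(x))=\Phi_1^x(R(x))$. Along a gauge path of Maurer--Cartan elements,
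\begin{equation}\label{eq:path}
\frac{\mathrm d}{\mathrm dt}\Phi(x_t)=-d_{\Phi(x_t)}\Phi_1^{x_t}(\zeta),
\end{equation}
see \cite[Appendix~B]{BDW12}. The following is a filtered form of the theorem of Goldman and Millson \cite{GM88}. We include a proof because we assume control of the cohomology only in low degrees.

\begin{lemma}\label{lem:gm}
Suppose that each $\gr^n\Phi_1$ is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$. Then $\Phi$ induces a bijection on gauge classes of Maurer--Cartan elements.
\end{lemma}

\begin{proof}
The hypothesis has the following consequence in $\gr^n$. If $a$ is closed of degree one or two and $\Phi_1a=db$, then
\begin{equation}\label{eq:cone}
a=da'\quad\text{and}\quad b=\Phi_1a'+db'
\end{equation}
for some $a'$ and $b'$.

Let $z\in\fg'$ be a Maurer--Cartan element. Suppose that $a=R(x)$ and $b=\Phi(x)-z$ have filtration degree $n$, which holds for $n=1$ and $x=0$. In $\gr^n$ we have $da=0$ and $\Phi_1a=db$. Use \eqref{eq:cone} to replace $x$ by $x-a'$ and $z$ by $e^{-b'}\cdot z$. This increases $n$. Passing to the limit proves surjectivity.

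Let $x,y$ be Maurer--Cartan elements with $\Phi(y)=e^b\cdot\Phi(x)$. Suppose that $a=x-y$ and $b$ have filtration degree $n$. Again $da=0$ and $\Phi_1a=db$ in $\gr^n$, so \eqref{eq:cone} applies. By \eqref{eq:path}, $\Phi(e^{a'}\cdot x)=e^{a''}\cdot\Phi(x)$ with $a''\equiv\Phi_1a'$ modulo $\fg'_{n+1}$. Replace $x$ by $e^{a'}\cdot x$, and $e^b$ by $e^b\exp(-d_{\Phi(x)}b')\,e^{-a''}$. The middle factor fixes $\Phi(x)$, so the relation is preserved, and $n$ increases. Passing to the limit proves injectivity.
\end{proof}

\end{document}
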